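# Exact Gaugings of the Schrödinger Algebra for Arbitrary Exponent and Torsion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when torsional Newton–Cartan geometry can be obtained from a gauging in which all dependent gauge fields transform exactly as the Lie algebra prescribes. In the presence of the Stückelberg scalar $\chi$ of Lifshitz holography we construct such a gauging for every exponent $z\neq0$, in every dimension and for arbitrary torsion. The special conformal symmetry, which for $z\neq2$ was previously added by hand, becomes a generator of a $z$-independent Lie algebra of minimal dimension. We then show that $\chi$ is necessary: without it, a continuous exact gauging of the Schrödinger algebra exists only for $z=2$ in one spatial dimension, however many derivatives are allowed. Finally, for twistless $z=2$ geometry we remove $\chi$ by letting the connection take values in $\mathtt{sl}(d+2,\mathbb R)$. This requires no new independent field and no new gauge symmetry.

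## 1 Introduction

Torsional Newton–Cartan (TNC) geometry describes the boundary of asymptotically locally Lifshitz space-times [1,2] and the backgrounds to which Galilean field theories couple [3]. Its fields are a clock form $\tau$, a spatial vielbein $e^a$ and a particle number gauge field $m$. The geometry is called twistless (TTNC) if $\tau\wedge\mathrm d\tau=0$. The torsionless case follows from gauging the Bargmann algebra [4].

Bergshoeff, Hartong and Rosseel [5] obtained TTNC geometry by gauging the Schrödinger algebra $\mathtt{sch}_z$. After adding a scalar $\chi$ that shifts under the particle number generator $N$, they extended the construction to arbitrary torsion. Two features keep their result from being an ordinary gauge theory. For $z\neq2$ the special conformal transformation $K$ is not a generator of the gauged algebra, and its action contains terms that are not of Yang–Mills form. For $z=2$, the expressions found without $\chi$ for the gauge field of $K$ respect either boosts or $N$, but not both.

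Later work has not removed these features. The conformal method of [6] uses $\chi$ as a compensator. The $z=2$ gauging with arbitrary torsion in [7] has no $\chi$, but its dependent fields contain $m$ undifferentiated and their boost variations carry extra terms. The conflict between boosts and $N$ is well known for metric compatible affine connections with torsion [8,9]. That statement does not cover dilatation and special conformal gauge fields. For $z\neq2$, a difficulty in combining Weyl and $U(1)$ transformations was noted in [3].

Our aim is to decide which of these features can be avoided. We call a gauging *exact* if all gauge fields obey the undeformed Yang–Mills rules after the dependent ones have been solved for. In the first part of the paper we turn the full result of [5], for all $z\neq0$ and all torsion, into an exact gauging. In the second part we prove that $\chi$ cannot be dropped unless $z=2$ and $d=1$. We also show that for twistless $z=2$ geometry it can be dropped if the algebra is enlarged.

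Several ingredients are borrowed. Modulo $N$, the algebra we gauge is the chronoprojective algebra of Burdet, Duval and Perrin [10], who studied Cartan connections modelled on it. The link between Schrödinger and projective symmetry is also explained in [11]. We use Stückelberg fields as dressing fields, as in e.g. [12]. The obstructions rely on Niederer's oscillator map [13], a Galilean version of the Penrose limit [14], and the $SU(1,n)$ symmetric backgrounds of [15,16]. The connection of section 5 is Cartan's normal projective connection [17].

Section 2 introduces the algebra and solves a set of conventional constraints. Section 3 constructs the exact gauging with $\chi$, and section 4 derives the obstructions without it. Section 5 gives the projective gauging, and section 6 concludes.

## 2 The Schrödinger algebra with two dilatations

### 2.1 The algebra

We use the conventions of [5], with $a=1,\dots,d$. The generators $P_a$ and $G_a$ are vectors under the rotations $J_{ab}$, and the other non-zero commutators of $\mathtt{sch}_2$ are

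$$
\begin{aligned}
&[D,H]=-2H, &&[D,K]=2K, &&[H,K]=D, &&[H,G_a]=P_a,\\
&[D,P_a]=-P_a, &&[D,G_a]=G_a, &&[K,P_a]=-G_a, &&[P_a,G_b]=\delta_{ab}N .
\end{aligned}\tag{2.1}
$$

These relations respect a grading, so we may adjoin a second dilatation $Z$ with

$$
[Z,P_a]=-P_a,\qquad [Z,G_a]=-G_a,\qquad [Z,N]=-2N .\tag{2.2}
$$

We call the result $\widehat{\mathtt{sch}}$. The element

$$
D_z=\tfrac z2D+\left(1-\tfrac z2\right)Z\tag{2.3}
$$

acts on $H,P_a,G_a,N,K$ with eigenvalues $-z,\,-1,\,z-1,\,z-2,\,z$. Hence $\widehat{\mathtt{sch}}$ contains $K$ together with every $\mathtt{sch}_z$. The generators $J_{ab},G_a,N,D_z,K$ span a subalgebra, which we call the internal symmetries.

For $z\neq2$ no smaller algebra is possible. Suppose that a Lie algebra contains $\mathtt{sch}_z$ and an element $K$ with $[K,P_a]=-G_a$ and $[K,G_a]=0$. By the Jacobi identity, $Y=[H,K]$ obeys $[Y,P_a]=-P_a$ and $[Y,G_a]=G_a$.

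Assume $Y\in\mathtt{sch}_z+\mathbb RK$ and consider the action on the span of $P_a,G_a$ modulo $N$. There $D_z$ has trace $d(z-2)$, while $Y$ and all other generators are traceless. So $Y$ has no $D_z$ component. Its $P\to P$ block is then antisymmetric, which contradicts $[Y,P_a]=-P_a$. At least two generators must therefore be added to $\mathtt{sch}_z$, and $\widehat{\mathtt{sch}}$ adds exactly two.

### 2.2 Gauge transformations and curvatures

The connection

$$
\mathcal A=H\tau+P_ae^a+G_a\omega^a+\tfrac12J_{ab}\omega^{ab}+Nm+Db+Zq+Kf
$$

transforms as $\delta\mathcal A=\mathrm d\Sigma+[\mathcal A,\Sigma]$. Rotations act in the usual way. The other finite transformations are

$$
\begin{aligned}
G:\quad& e^a\to e^a+\lambda^a\tau,\qquad m\to m+\lambda^ae^a+\tfrac12\lambda^a\lambda^a\tau,\\
&\omega^a\to\omega^a+\mathrm d\lambda^a-\omega^{ab}\lambda^b+\lambda^a(b-q),\\
N:\quad& m\to m+\mathrm d\sigma-2\sigma q,\\
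K:\quad& \omega^a\to\omega^a+\Lambda_Ke^a,\qquad b\to b+\Lambda_K\tau,\\
&f\to f+\mathrm d\Lambda_K+2\Lambda_Kb+\Lambda_K^2\tau,\\
D,Z:\quad& \tau\to \mathrm e^{2\Lambda_D}\tau,\qquad e^a\to \mathrm e^{\Lambda_D+\Lambda_Z}e^a,\qquad m\to \mathrm e^{2\Lambda_Z}m,\\
&\omega^a\to \mathrm e^{\Lambda_Z-\Lambda_D}\omega^a,\quad f\to \mathrm e^{-2\Lambda_D}f,\quad b\to b+\mathrm d\Lambda_D,\quad q\to q+\mathrm d\Lambda_Z .
\end{aligned}\tag{2.4}
$$

A $D_z$ transformation with parameter $\Lambda$ has $\Lambda_D=\frac z2\Lambda$ and $\Lambda_Z=(1-\frac z2)\Lambda$. For $z=2$ we set $q=0$. The curvatures are

$$
\begin{aligned}
R(H)&=\mathrm d\tau-2b\wedge\tau,\\
R^a(P)&=\mathrm de^a-\omega^{ab}\wedge e^b-\omega^a\wedge\tau-(b+q)\wedge e^a,\\
R^a(G)&=\mathrm d\omega^a-\omega^{ab}\wedge\omega^b+(b-q)\wedge\omega^a-f\wedge e^a,\\
R^{ab}(J)&=\mathrm d\omega^{ab}-\omega^{ac}\wedge\omega^{cb},\\
R(N)&=\mathrm dm-\omega^a\wedge e^a-2q\wedge m,\\
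R(D)&=\mathrm db-f\wedge\tau,\qquad R(Z)=\mathrm dq,\qquad R(K)=\mathrm df+2b\wedge f .
\end{aligned}\tag{2.5}
$$

They transform as in (2.4), with the differentials of the parameters omitted.

An *exact gauging* is a rule that assigns the dependent components of $\mathcal A$ to the independent fields. It must commute with restriction to open sets, with diffeomorphisms and with the internal gauge transformations. On twistless backgrounds we require $R(H)=0$, as in [5]. No other constraint is presupposed.

We call the rule *continuous* if $C^\infty$ convergence of the independent fields near a point implies convergence of $\mathcal A$ at that point. Every continuous function of the fields and finitely many of their derivatives has this property.

### 2.3 Solving the constraints

Let $(E_0,E_a)$ be the frame dual to $(\tau,e^a)$, and let flat lower indices denote components in this frame. Fix $\tau,e^a,q,b_0$ and an arbitrary two-form $F$. Then the equations

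$$
R_{0a}(H)=0,\quad R^a(P)=0,\quad \omega^a\wedge e^a=F,\quad R_{0a}(D)=0,\quad R_{0a}{}^a(G)=0\tag{2.6}
$$

have exactly one solution for $b_a,\omega^{ab},\omega^a$ and $f$.

The first equation gives $b_a=-\frac12(\mathrm d\tau)_{0a}$. With $S^a=\mathrm de^a-(b+q)\wedge e^a$, the next two read

$$
\omega_b{}^{ac}-\omega_c{}^{ab}=S^a_{bc},\quad \omega_0{}^{ab}-\omega_b{}^a=S^a_{0b},\quad \omega_a{}^b-\omega_b{}^a=F_{ab},\quad \omega_0{}^a=F_{0a}.
$$

Since $\omega^{ab}$ is antisymmetric, they imply

$$
\begin{aligned}
\omega_c{}^{ab}&=\tfrac12\left(S^a_{cb}-S^b_{ca}+S^c_{ab}\right),\\
\omega_0{}^{ab}&=\tfrac12\left(S^a_{0b}-S^b_{0a}-F_{ab}\right),\\
\omega_b{}^a&=-\tfrac12\left(S^a_{0b}+S^b_{0a}+F_{ab}\right).
\end{aligned}\tag{2.7}
$$

The last two equations give

$$
f_a=-(\mathrm db)_{0a},\qquad f_0=\tfrac1d\left(\mathrm d\omega^a-\omega^{ab}\wedge\omega^b+(b-q)\wedge\omega^a\right)_{0a}.\tag{2.8}
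$$

The twist $(\mathrm d\tau)_{ab}$ is not restricted.

## 3 Gauging with a Stückelberg scalar

### 3.1 Fields and constraints

Let $z\neq0$ and $d\geq1$. As in section 4 of [5], the geometry consists of $\tau$, $e^a$, a one-form $M$ and a scalar $\chi$, with

$$
\delta M=\lambda^ae^a+2\Lambda_ZM,\qquad \delta\chi=\sigma+2\Lambda_Z\chi .
$$

The quantities

$$
\hat E_0=E_0+M_aE_a,\qquad \hat e^a=e^a-M_a\tau,\qquad \tilde\Phi=M_0+\tfrac12M_aM_a
$$

are inert under $G_a$, $N$ and $K$. An index $\hat0$ denotes contraction with $\hat E_0$. We define

$$
\beta=\tfrac1d(\mathrm d\hat e^a)_{\hat0a}\,\tau-\tfrac1z(\mathrm d\tau)_{\hat0a}\,\hat e^a .\tag{3.1}
$$

This one-form is inert under local rotations, because the derivative of the rotation enters only through the trace of an antisymmetric matrix. Under $D_z$ its two terms shift by $\hat E_0(\Lambda)\tau$ and $E_a(\Lambda)\hat e^a$, so that $\beta\to\beta+\mathrm d\Lambda$. It follows that

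$$
q=\left(1-\tfrac z2\right)\beta,\qquad m=M+\mathrm d\chi-2\chi q\tag{3.2}
$$

transform as in (2.4). We keep $b_{\hat0}$ as a free field. It shifts under $K$ and is pure gauge.

**Result 1.** *For every $z\neq0$, every $d\geq1$ and arbitrary $\mathrm d\tau$, the constraints*

$$
\begin{gathered}
R_{\hat0a}(H)=0,\qquad R^a(P)=M_aR(H),\qquad R(N)+2\chi R(Z)=-M_0R(H),\\
R_{\hat0a}(D)=0,\qquad \left[R^a(G)+R^{ab}(J)M_b-M_a\big(R(D)-R(Z)\big)\right]_{\hat0a}=0
\end{gathered}\tag{3.3}
$$

*determine $b_a,\omega^{ab},\omega^a,f$ uniquely and do not restrict $\tau,e^a,M,\chi$. The resulting $\widehat{\mathtt{sch}}$-valued connection transforms exactly as in (2.4) under $J_{ab},G_a,N,D_z$ and $K$.*

### 3.2 The dependent gauge fields

Let $\hat{\mathcal A}$ be the transform of $\mathcal A$ by $\sigma=-\chi$, followed by the boost $\lambda^a=-M_a$. Its vielbeine are $\tau$ and $\hat e^a$, and $\hat m=\tilde\Phi\tau$. By (2.4), the only curvatures that change are

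$$
\begin{aligned}
\hat R^a(P)&=R^a(P)-M_aR(H),\\
\hat R(N)&=R(N)+2\chi R(Z)-M_aR^a(P)+\tfrac12M_aM_aR(H),\\
\hat R^a(G)&=R^a(G)+R^{ab}(J)M_b-M_a\big(R(D)-R(Z)\big).
\end{aligned}
$$

The constraints (3.3) are therefore equivalent to

$$
\begin{gathered}
\hat R_{\hat0a}(H)=0,\qquad \hat R^a(P)=0,\qquad \hat R(N)=-\tilde\Phi\hat R(H),\\
\hat R_{\hat0a}(D)=0,\qquad \hat R_{\hat0a}{}^a(G)=0 .
\end{gathered}\tag{3.4}
$$

The first equation fixes $b_a$ and hence $R(H)$. The system is then (2.6) in the hatted frame, with

$$
F=\mathrm d\hat m-2q\wedge\hat m+\tilde\Phi R(H).
$$

This proves existence and uniqueness.

Next we show that (3.4) is gauge invariant. Boosts and $N$ transformations commute, and they shift $M_a$ and $\chi$ by their parameters. They therefore leave $\hat{\mathcal A}$ unchanged.

The generators $J_{ab},D_z,K$ normalize the span of $G_a$ and $N$, and under them $(M_a,\chi)$ transform like the parameters $(\lambda^a,\sigma)$. So they act on $\hat{\mathcal A}$ by the same gauge transformation as on $\mathcal A$. Under rotations and dilatations each equation in (3.4) is homogeneous. Under $K$ the frame and $\tilde\Phi$ are inert, and the only curvatures in (3.4) that vary are

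$$
\delta\hat R(D)=\Lambda_K\hat R(H),\qquad \delta\hat R^a(G)=\Lambda_K\hat R^a(P).
$$

The $\hat0a$ components of both vanish by the first two constraints.

Thus the gauge transform of the solution solves (3.3) for the transformed independent fields. By uniqueness it is the solution assigned to them. This proves Result 1.

### 3.3 Origin of the non-linear special conformal terms

In the $K$ gauge $b_{\hat0}=\frac z2\beta_{\hat0}$ one has $Db+Zq=D_z\beta$. The first line of (3.3) is then equivalent to the TNC constraints on $R(H)$, $R^a(P)$ and $R(N)$ in [5], with dilatation gauge field $\beta$. We therefore obtain the same spin connections and the same geometry.

The special conformal transformation of [5] shifts $\beta\to\beta+\Lambda_K\tau$ in $b$ and $q$ simultaneously. Under this shift (3.2) gives $\delta m=(z-2)\Lambda_K\chi\tau$, and (2.7) gives $\delta\hat\omega^a=\Lambda_K\hat e^a$. Undoing the boost, we find

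$$
\delta\omega^a=\Lambda_K\hat e^a+(z-1)\Lambda_KM_a\tau=\Lambda_K\big(e^a+(z-2)M_a\tau\big).
$$

These are the two non-linear rules of [5]. They arise because a single field serves as the gauge field of both dilatations, whereas the generator $K$ shifts only $b$.

## 4 Gauging without a Stückelberg scalar

We now take as independent fields $\tau,e^a,m$ and, optionally, the time components of the dilatation gauge fields.

For $z=2$, either boosts or $N$ can be kept exact, for any torsion. The solution of (2.6) with $F=\mathrm dm$ is exact under $J_{ab},D,K,N$, by the argument just given. Result 1 with $\chi$ frozen to zero is exact under $J_{ab},D,K,G_a$. We will show that for $d\geq2$ no continuous rule achieves both.

**Result 2.** *Let $z\neq0$. Without $\chi$, a continuous exact gauging of $\mathtt{sch}_z$ that covers all twistless backgrounds exists if and only if $z=2$ and $d=1$. More precisely:*

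**(i)** *Let $z=2$ and $d\geq2$. There is no continuous exact rule for $f$ on twistless backgrounds. Nor is there a continuous exact connection valued in any finite-dimensional Lie algebra $\mathfrak g$, if $\mathtt{sch}_2$ acts through a homomorphism into $\mathfrak g$ that does not annihilate $K$ and that sends the boosts to the solvable radical.*

**(ii)** *Let $z=2$ and $d\geq2$, and allow twist. If $d$ is even, there is no exact rule for $b_a$, continuous or not. If $d$ is odd, there is none that is a $C^1$ function of the fields and finitely many derivatives.*

**(iii)** *Let $z\neq2$ and $d\geq1$. There is no exact rule that makes $q$ fully dependent. If $q_0$ is independent, there is no continuous exact rule for $\omega^a$.*

The positive case is immediate. For $z=2$ and $d=1$ a two-form has a single component. So (2.6) with $F=\mathrm dm$ sets every curvature except $R(K)$ to zero. These conditions are gauge invariant, and their unique solution is exact.

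### 4.1 Time reparametrizations and large boosts

Let $\mathcal B[U]$ denote the background $\tau=\mathrm dt$, $e^a=\mathrm dx_a$, $m=U(t,x)\,\mathrm dt$, $b=q=0$. We need two ways of relating such backgrounds.

*Time reparametrizations.* Take $r(s)>0$ with $r(0)=1$, and put $\gamma=r'/r$ and $T(s)=\int_0^sr^z$. Pull $\mathcal B[U]$ back by $t=T(s)$, $x=r(s)y$, and apply $D_z$ with $\Lambda=-\log r$. This gives

$$
\tau=\mathrm ds,\qquad e^a=\mathrm dy_a+\gamma y_a\mathrm ds,\qquad m=r^{2z-2}U\mathrm ds,\qquad q=\left(\tfrac z2-1\right)\gamma\,\mathrm ds .\tag{4.1}
$$

Now boost with $\lambda^a=-\gamma y_a$ and apply $\sigma=\frac12\gamma|y|^2$. We obtain $e^a=\mathrm dy_a$ and $m=\tilde U\mathrm ds$, where

$$
\tilde U=r^{2z-2}\,U(T,ry)+\tfrac12\big(\gamma'+(1-z)\gamma^2\big)|y|^2 .\tag{4.2}
$$

For $z=2$ we have $q=0$ and $b=-\gamma\,\mathrm ds$. A final transformation with $\Lambda_K=\gamma$ then gives $\mathcal B[\tilde U]$.

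*Large boosts.* Let $z=2$ and $d\geq2$. Let $\varphi$ be a one-form assigned to twistless backgrounds by a continuous, local, diffeomorphism covariant rule that is inert under $J_{ab},G_a,N$. Write $\varphi_t[U]$ for its $\mathrm dt$ component at the origin of $\mathcal B[U]$. Suppose that $U$ is independent of $x_1$ and invariant under $(t,x_2)\to(-t,-x_2)$. We claim that

$$
\varphi_t[U]=\varphi_t[0].\tag{4.3}
$$

To prove this, consider the static background with $\tau=\mathrm dt$, $m=b=0$ and

$$
e^1=n\,\mathrm dx_1,\qquad e^i=\mathrm dx_i\ \ (i\geq2),\qquad n^2=1-2\epsilon^2\,U(\epsilon x_1,x_2,\dots,x_d).\tag{4.4}
$$

Here $\epsilon x_1$ is inserted in the time argument of $U$. As $\epsilon\to0$ this background converges to $\mathcal B[0]$ near the origin. It is invariant under $(x_1,x_2)\to(-x_1,-x_2)$ combined with a frame rotation by $\pi$. Hence $\varphi(\partial_1)=0$ at the origin for every $\epsilon$.

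Substitute $x_1\to x_1+t/\epsilon$. The $\mathrm dt$ component of $\varphi$ at the origin changes by $\varphi(\partial_1)/\epsilon=0$. Next boost with $\lambda^1=-n/\epsilon$, which restores $e^1=n\,\mathrm dx_1$ and produces

$$
m=-n^2\left(\frac{\mathrm dx_1}{\epsilon}+\frac{\mathrm dt}{2\epsilon^2}\right).
$$

Finally apply $\sigma=x_1/\epsilon+t/(2\epsilon^2)$. With $U_\epsilon=U(t+\epsilon x_1,x_2,\dots,x_d)$, the result is

$$
e^1=\sqrt{1-2\epsilon^2U_\epsilon}\;\mathrm dx_1,\qquad m=U_\epsilon\,(\mathrm dt+2\epsilon\,\mathrm dx_1).\tag{4.5}
$$

This converges to $\mathcal B[U]$. The backgrounds (4.4) and (4.5) give the same value of $\varphi(\partial_t)$ at the origin, so continuity implies (4.3).

### 4.2 The case $z=2$ without twist

An exact $f$ is inert under $J_{ab},G_a,N$, so (4.3) applies to it. Take $U=\frac12x_2^2$ and $r=(1+s^2)^{-1/2}$. Then $\gamma'-\gamma^2=-r^4$, and (4.2) becomes

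$$
\tilde U=-\frac{|y|^2-y_2^2}{2(1+s^2)^2}.
$$

The potential $U$ satisfies the hypothesis of (4.3). So does $\tilde U$, with the directions 1 and 2 interchanged. Therefore

$$
f_t[U]=f_t[0]=f_t[\tilde U].\tag{4.6}
$$

On the other hand, $\mathcal B[U]$ and $\mathcal B[\tilde U]$ are gauge equivalent. At the origin the coordinate change has unit Jacobian, and $\Lambda$, $\mathrm d\Lambda$ and $\Lambda_K$ vanish, while $\mathrm d\Lambda_K=\gamma'(0)\,\mathrm ds=-\mathrm ds$. By (2.4),

$$
f_t[\tilde U]=f_t[U]-1,\tag{4.7}
$$

which contradicts (4.6).

Now let $\mathfrak g$ be as in (i). Let $\pi$ be the projection onto its semisimple quotient and $B$ the Killing form of that quotient. The simple subalgebra spanned by $H,D,K$ is mapped injectively by $\pi$. On it, $B$ is the trace form of a faithful representation, so $B(\pi H,\pi K)\neq0$. Define

$$
\ell(X)=\frac{B(\pi H,\pi X)}{B(\pi H,\pi K)} .
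$$

The radical is an ideal, so along with the boosts it contains $P_a$ and $N$. The variation of $\mathcal A$ under $G_a$ or $N$ then lies in the radical, and $\ell(\mathcal A)$ is inert. Invariance of $B$, together with $[H,J_{ab}]=0$ and $H=\frac12[H,D]$, gives $\ell([X,J_{ab}])=\ell(J_{ab})=0$. So $\ell(\mathcal A)$ is also inert under rotations.

Since $\ell(K)=1$, both (4.6) and (4.7) hold with $f$ replaced by $\ell(\mathcal A)$. This proves (i).

### 4.3 The case $z=2$ with twist

The components $b_a$ describe the restriction of $b$ to $\ker\tau$. They are inert under $K$, so a rule for them cannot involve $b_0$.

For even $d$ we use coordinates $t\in\mathbb R$ and $\zeta\in\mathbb C^{d/2}$, and put $w=t+i|\zeta|^2$. Consider the Heisenberg group background (see [15,16])

$$
\tau=\mathrm dw-2i\,\bar\zeta\cdot\mathrm d\zeta,\qquad e=\mathrm d\zeta,\qquad m=0 .
$$

The form $\tau$ is real, and the $e^a$ are the real and imaginary parts of $e$. For a constant vector $\alpha\neq0$ put $\phi=2i\,\bar\alpha\cdot\zeta$, and define a real vector field $X$ by

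$$
X(\zeta)=\alpha w+\phi\zeta,\qquad X(w)=\phi w .
$$

This is consistent because $X(|\zeta|^2)=\mathrm{Im}(\phi w)$. Differentiation gives

$$
\begin{aligned}
\mathcal L_X\tau&=(\phi+\bar\phi)\tau+\left(w-\bar w-2i|\zeta|^2\right)\mathrm d\phi=2\,\mathrm{Re}\,\phi\;\tau,\\
\mathcal L_Xe&=\alpha\tau+\mathrm{Re}\,\phi\;e+i\left(\mathrm{Im}\,\phi+2\alpha\zeta^\dagger+2\zeta\alpha^\dagger\right)e .
\end{aligned}
$$

The last matrix is anti-Hermitian and so generates a rotation. Thus $\mathcal L_X$ acts as a gauge transformation with boost parameter $\alpha$ and $\Lambda_D=\mathrm{Re}\,\phi$. The choice $\sigma=-\mathrm{Re}(\bar\alpha\cdot\zeta)$ ensures $\delta m=0$.

Let $\psi_u$ be the local flow of $X$. Exactness requires that, on $\ker\tau$,

$$
\psi_u^*b=b+\mathrm d\int_0^u\mathrm{Re}\,\phi\circ\psi_{u'}\,\mathrm du' .
$$

The flow fixes the origin, and its differential there is the identity on $\ker\tau$. At the origin the equation therefore says that $u\,\mathrm d(\mathrm{Re}\,\phi)$ vanishes on $\ker\tau$. This is false for $\alpha\neq0$.

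For any $d\geq2$ the same symmetry exists to first order in the twist. Take a constant antisymmetric matrix $T\neq0$, a vector $v$ with $Tv\neq0$, and

$$
\begin{gathered}
\tau=\mathrm dt+\tfrac\epsilon2T_{ab}x_a\mathrm dx_b,\qquad e^a=\mathrm dx_a,\qquad m=0,\\
X=(tv_a+\epsilon Y_a)\,\partial_a+\tfrac\epsilon2\,t\,T_{ab}x_av_b\,\partial_t .
\end{gathered}
$$

Here $Y_a(x)$ is homogeneous quadratic. With $\Lambda_D=\frac\epsilon2T_{ab}x_av_b$ one finds

$$
\mathcal L_X\tau=2\Lambda_D\tau+O(\epsilon^2),\qquad \mathcal L_Xe^a=v_a\tau+\epsilon\left(\partial_bY_a-\tfrac12v_ax_cT_{cb}\right)e^b .
$$

Any equation $\partial_{(a}Y_{b)}=C_{abc}x_c$ is solved by $Y_a=\frac12(C_{abc}+C_{acb}-C_{bca})x_bx_c$. We may thus choose $Y$ so that the matrix multiplying $e^b$ has symmetric part $\Lambda_D\delta_{ab}$.

Up to $O(\epsilon^2)$, $\mathcal L_X$ is then a gauge transformation with $\sigma=-v_ax_a$, whose rotation and dilatation parameters vanish at the origin. There the scalars $b_a$ have zero Lie derivative, since $X=0$. Their gauge variation is $\partial_a\Lambda_D=\frac\epsilon2T_{ab}v_b$. For a $C^1$ rule the two variations must agree up to $O(\epsilon^2)$, which is impossible. This proves (ii).

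### 4.4 The case $z\neq2$

Suppose first that $q$ is determined by $\tau,e^a,m$. It is inert under $K$, so it cannot depend on a field that $K$ shifts freely. On the flat data $(\mathrm dt,\mathrm dx_a,0)$ it is invariant under translations and under the rigid scalings $(t,x)\to(\mu^zt,\mu x)$. Hence $q=0$.

Apply the time reparametrization of section 4.1 with $U=0$, choosing

$$
\gamma'=(z-1)\gamma^2,\qquad\gamma(0)=1 .
$$

By (4.2) we return to the flat data near the origin. But (4.1) gives $q\neq0$, a contradiction.

Suppose next that $q_0$ is independent. This is the situation of section 2.3 of [5], where the extra field is called $b_0$. Take flat vielbeine, $m=0$ and $q=\epsilon x_1\mathrm dt$. The constant transformation $\sigma=-1/(2\epsilon)$ changes $m$ to $x_1\mathrm dt$ and must leave $\omega^a$ unchanged. Letting $\epsilon\to0$, we see that a continuous rule assigns the same $\omega^a$ to $\mathcal B[0]$ and $\mathcal B[x_1]$.

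However, $\mathcal B[x_1]$ is obtained from $\mathcal B[0]$ by the substitution $x_1\to x_1+\frac12t^2$, the boost $\lambda^1=-t$, and $\sigma=tx_1+\frac16t^3$. At the origin these shift $\omega^1$ by $-\mathrm dt$. This contradiction proves (iii).

The obstruction is visible in the constraint $R(N)=0$, whose $N$ variation is $-2\sigma\,\mathrm dq$. The argument shows that no other choice of constraints avoids it.

## 5 Twistless geometry and the projective algebra

By Result 2(i), a finite-dimensional algebra can only work without $\chi$ if the boosts lie outside its radical. We now give such an algebra for $z=2$ and vanishing twist.

### 5.1 Gauge transformations and constraints

The constraints $R(H)=R^a(P)=R(N)=0$ are gauge invariant, so $b_a$, $\omega^{ab}$ and $\omega^a$ are already exact [5]. We introduce $d$ further one-forms $p^a$ and assemble

$$
\mathbb A=\begin{pmatrix} b&-f&-p^b\\ \tau&-b&0\\ e^a&-\omega^a&-\omega^{ab}\end{pmatrix},\qquad
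\Sigma=\begin{pmatrix}\Lambda_D&-\Lambda_K&0\\0&-\Lambda_D&0\\0&-\lambda^a&-\lambda^{ab}\end{pmatrix}.\tag{5.1}
$$

For $p^a=0$ the entries of $\mathbb F=\mathrm d\mathbb A+\mathbb A\wedge\mathbb A$ are the curvatures (2.5), in the same positions as their gauge fields. So (5.1) defines a homomorphism $\mathtt{sch}_2\to\mathtt{sl}(d+2,\mathbb R)$ with kernel $\mathbb RN$. The field $m$ keeps its rule (2.4).

The variation $\delta\mathbb A=\mathrm d\Sigma+[\mathbb A,\Sigma]$ preserves the form (5.1). It reproduces the Schrödinger rules for $\tau,e^a,b,\omega^{ab},\omega^a$, and gives

$$
\delta f=\mathrm d\Lambda_K+2\Lambda_Kb-2\Lambda_Df-\lambda^ap^a,\qquad \delta p^a=\lambda^{ab}p^b-\Lambda_Dp^a .\tag{5.2}
$$

We label the rows and columns by $*$ and $A=(0,a)$, and define $W^A{}_B=\mathbb F^A{}_B-\delta^A_B\,\mathbb F^*{}_*$.

**Result 3.** *On every twistless $z=2$ background, the constraint*

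$$
W^A{}_B(E_A,E_C)=0\tag{5.3}
$$

*determines $f$ and $p^a$ uniquely in terms of $\tau,e^a,m$ and the pure gauge field $b_0$. The resulting $\mathbb A$ is continuous, inert under $N$, and exact under $J_{ab},G_a,D,K$. For $d\geq2$, $W$ vanishes if and only if the background is locally gauge equivalent to flat space.*

Put $\theta^A=(\tau,e^a)$ and $\rho_A=(f,p^a)$. The constraints $R(H)=R^a(P)=0$ say that

$$
\Gamma^0{}_0=-2b,\qquad\Gamma^0{}_b=0,\qquad\Gamma^a{}_0=-\omega^a,\qquad\Gamma^a{}_b=-\omega^{ab}-b\,\delta^a_b
$$

is a torsion-free linear connection. In terms of its curvature $\Omega$,

$$
W^A{}_B=\Omega^A{}_B-\theta^A\wedge\rho_B+\delta^A_B\,\rho_C\wedge\theta^C .\tag{5.4}
$$

Write $\rho_B=\rho_{CB}\theta^C$ and $\mathrm{Ric}_{BC}=\Omega^A{}_B(E_A,E_C)$. Then (5.3) reads $(d+1)\rho_{CB}-\rho_{BC}=\mathrm{Ric}_{BC}$, with the unique solution

$$
\rho_{CB}=\frac{(d+1)\,\mathrm{Ric}_{BC}+\mathrm{Ric}_{CB}}{d(d+2)} .\tag{5.5}
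$$

This depends on $m$ only through $\mathrm dm$, so it is inert under $N$.

Since $\mathbb F^A{}_*=(R(H),R^a(P))=0$, both $\mathbb F$ and $\Sigma$ are block upper triangular. In $\delta\mathbb F=[\mathbb F,\Sigma]$ the diagonal blocks therefore transform only under the diagonal blocks of $\Sigma$. Thus $W$ is an endomorphism-valued two-form, and its trace (5.3) is a gauge invariant condition. Exactness follows from uniqueness, as in section 3.2.

### 5.2 The curvature

Flat space has $W=0$. Conversely, suppose that $W=0$ and $d\geq2$. By Frobenius' theorem we can locally use $D$ to set $\tau=\mathrm dt$, and then $K$ to set $b=0$. In this gauge $\Gamma$ is traceless, so $\mathrm{Ric}_{BC}$ and $\rho_{CB}$ are symmetric.

Equation (5.4) now gives $W^0{}_B=-\tau\wedge\rho_B$. Its vanishing, together with the symmetry of $\rho_{CB}$, implies $p^a=0$ and $f=f_0\tau$. Hence $\mathbb F$ is the Schrödinger curvature, and all its components vanish except possibly $R(K)=\mathrm df_0\wedge\tau$. The Bianchi identity for $R^a(G)$ gives $R(K)\wedge e^a=0$ for all $a$. For $d\geq2$ this forces $R(K)=0$.

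Since also $R(N)=0$, we have locally $\mathcal A=g^{-1}\mathrm dg$, with $g$ valued in the Schrödinger group. Factor $g=\exp(tH+x_aP_a)\,h$, with $h$ an internal transformation. Because $(\tau,e^a)$ is a coframe, $(t,x_a)$ are coordinates. The background is then the gauge transform of $\mathcal B[0]$ by $h$, which completes the proof of Result 3.

The tensor $W$ is thus a Weyl tensor for $z=2$ TTNC geometry that needs no compensator. It differs from the Galilean Weyl tensor of [18], which is invariant under $z=1$ rescalings.

The construction also locates the obstruction of section 4.2. In the gauge above, $\rho_{ab}$ is $1/d$ times the Ricci tensor of the spatial slices. Where $\rho_{ab}$ is invertible, the equation $p^a(E_0+\tilde M_bE_b)=0$ defines a composite field $\tilde M_b$ that transforms like $M_b$. By (5.2), $f+\tilde M_ap^a$ is then an exact gauge field for $\mathtt{sch}_2$ itself. Result 2(i) shows that neither this rule nor any other extends continuously to all twistless backgrounds.

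## 6 Conclusions

With its Stückelberg scalar, the TNC geometry of Lifshitz holography is an exact gauging of the single algebra $\widehat{\mathtt{sch}}$, for all $z\neq0$ and all torsion. The exponent only selects which combination of the two dilatations is a local symmetry. Except for $z=2$ and $d=1$, no choice of curvature constraints gives a continuous exact gauging of the Schrödinger algebra without the scalar. In particular, some modification of the transformation rules, such as that in [7], is unavoidable. For twistless $z=2$ geometry the scalar can be replaced by the dependent fields $p^a$.

Two questions remain open. The projective connection represents $N$ trivially, and we do not know whether some finite-dimensional algebra containing all of $\mathtt{sch}_2$ can be gauged exactly without $\chi$. Also, for odd $d$, Result 2(ii) does not exclude a continuous but non-differentiable rule for $b_a$ alone.
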